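\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Mub}{\overline{\rm Mu}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Gt}{\widetilde G}

\begin{document}

\begin{center}
{\LARGE\bf The complete muonium-to-antimuonium amplitude\\[2mm]
and its CP phase from two oscillating magnetic fields}

\vspace{6mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The transition of ground-state muonium into antimuonium is described by two complex couplings, $G_0$ and $G_3$.
The existing strategy for measuring them combines two experiments at three static magnetic fields.
It cannot give the sign of the CP-odd invariant ${\rm Im}(G_0G_3^*)$, and it responds to a small phase only at second order.
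We show that both couplings can be determined, up to their unphysical common phase, in one experiment at one static field.
Two weak, linearly polarized oscillating fields are added, and the angle between them is varied.
The transition probability is then a sinusoid in this angle, and CP violation shifts the sinusoid at first order.
The associated asymmetry can reach unity and, for a strong drive, is independent of the muon polarization.
Continuous fields of about $0.1$\,mT suffice at the $0.1$\,T of the MACE experiment.
We prove an upper bound on the CP-odd signal of unpolarized muonium under any weak drive. The scheme gives three quarters of this bound on resonance and approaches it off resonance.
For a single neutral mediator, the probability with parallel fields fixes the size of the contribution to the electron $g-2$, up to a known loop factor.
\end{abstract}

\section{Introduction}

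The transition of muonium (Mu, $\mu^+e^-$) into antimuonium ($\Mub$, $\mu^-e^+$) changes the electron and muon numbers by two units \cite{Pontecorvo,FW}.
It can therefore occur in theories that forbid $\mu\to e\gamma$ and $\mu\to3e$.
The best limit on its time-integrated probability is $\bar P<8.3\times10^{-11}$, obtained at PSI in a field of $0.1$\,T \cite{PSI}.
The MACE experiment aims to go beyond $10^{-13}$ at the same field \cite{MACE}.
A search by laser ionization has been proposed at J-PARC \cite{Kawamura}, and its latest design allows fields up to about $0.01$\,T \cite{Kamioka}.
If a signal appears, the next task will be to measure the amplitude behind it.

Five four-fermion operators induce the transition \cite{CP,FMU21}, but the ground-state amplitude contains only two combinations of their coefficients, $G_0$ and $G_3$.
Other combinations have to be constrained by different processes \cite{HS}.
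The dependence on a static magnetic field has long been known to distinguish operators \cite{HoriSasaki,HouWong}.
Fukuyama, Mimura and Uesaka \cite{FMU23} turned this into a measurement strategy.
They showed that three probabilities, two from J-PARC and one from MACE, determine $|G_0|$, $|G_3|$ and $\re(G_0G_3^*)$ if the muon polarization is known.
They also noted that hyperfine-selective ionization could replace the polarization measurement, and related a ratio of probabilities to the sign of the new contribution $\Delta a_e$ to the electron $g-2$.
To our knowledge this is still the most complete strategy. The recent experimental studies \cite{MACE,Kamioka} also consider only static fields.

One quantity is missing from that list, namely
\begin{equation}
J\equiv\im(G_0G_3^*).
\end{equation}
It is invariant under rephasing of the lepton fields and odd under CP.
Static measurements give only $J^2=|G_0|^2|G_3|^2-(\re G_0G_3^*)^2$.
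Its sign remains unknown, and with $n$ events the resolution near $J=0$ improves only as $n^{-1/4}$.

In this paper we remove both limitations.
We add to the static field two transverse oscillating fields, which couple the two $m=0$ levels to the highest Zeeman level.
That level has $m=+1$ in Mu and $m=-1$ in $\Mub$, so the angle $\chi$ between the two fields gives opposite phases to the atom and the antiatom.
When the drive is fast compared with the muon decay, we find
\begin{equation}
\bar P(\chi)\ \propto\ \left|G_3\cos\chi+i\,\frac{G_0-\frac12G_3}{\sqrt{1+X^2}}\,\sin\chi\right|^2,
\qquad X\simeq6.31\,\frac{B}{\rm T}.
\end{equation}
Parallel fields select $G_3$, perpendicular fields select $G_0-G_3/2$, and the difference between $\chi=\pm45^\circ$ is linear in $J$.

The atomic tools are not new.
We use the dark state of a three-level system \cite{AO}, and the role of the handedness of three fields resembles that in the microwave detection of molecular chirality \cite{PSD}.
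Coherent microwave driving of Mu has been demonstrated \cite{MuSEUM,Doll}.
Time-dependent fields have also been discussed for neutron--antineutron oscillation \cite{GJ,GY}, where the free oscillation does not by itself reveal CP violation \cite{GY}.
The new step is to make the two Mu-to-$\Mub$ amplitudes interfere with an adjustable phase.

Section~\ref{sec:review} sets up the transition probability in a general magnetic field.
Section~\ref{sec:blind} identifies fields that cannot reveal the sign of $J$.
Section~\ref{sec:two} derives the angular dependence, and Section~\ref{sec:rec} inverts it.
Section~\ref{sec:opt} bounds the signal available to any other choice of fields.
Section~\ref{sec:med} treats neutral mediators, and Section~\ref{sec:con} concludes.
The dressed states are worked out in Appendix~\ref{app:A}, and the error of the rotating-wave approximation is bounded in Appendix~\ref{app:B}.

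\section{Transition probability in a time-dependent magnetic field}
\label{sec:review}

This section collects the known amplitudes and writes the probability in a form suited to a varying field.
We use the conventions of Ref.~\cite{FMU23}.
The interaction is ${\cal H}=\sum_iG_iQ_i/\sqrt2+{\rm H.c.}$, with
\begin{align}
Q_{1,2}&=(\bar\mu\gamma_\alpha(1\mp\gamma_5)e)(\bar\mu\gamma^\alpha(1\mp\gamma_5)e),\qquad
Q_{4,5}=(\bar\mu(1\mp\gamma_5)e)^2,\nonumber\\
Q_3&=(\bar\mu\gamma_\alpha(1+\gamma_5)e)(\bar\mu\gamma^\alpha(1-\gamma_5)e).
\end{align}
We describe both atoms in the same spin space, with the muon spin written first.
Let $\Pi_T$ and $\Pi_S$ project on the triplet and singlet of ${\bm F}={\bm S}_\mu+{\bm S}_e$.
In the non-relativistic limit the Mu-to-$\Mub$ matrix is \cite{FMU21,FMU23}
\begin{equation}
W={\cal M}_T\Pi_T+{\cal M}_S\Pi_S,\qquad
{\cal M}_T=-\kappa\left(G_0+\tfrac12G_3\right),\qquad
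{\cal M}_S=-\kappa\left(G_0-\tfrac32G_3\right),
\label{eq:W}
\end{equation}
where $G_0=G_1+G_2-\frac14(G_4+G_5)$, $\kappa=8|\varphi(0)|^2/\sqrt2$, and $\varphi$ is the $1s$ wave function.
With the lifetime $\tau=1/\Gamma\simeq2.2\,\mu$s, we define
\begin{equation}
p\equiv\kappa^2\tau^2\simeq1.29\times10^{-5}\,G_F^{-2}.
\end{equation}

The spin Hamiltonian of Mu is
\begin{equation}
H[{\bm B}]=a\,{\bm S}_\mu\cdot{\bm S}_e+{\bm B}(t)\cdot{\bm Z},\qquad
{\bm Z}=\gamma_e{\bm S}_e-\gamma_\mu{\bm S}_\mu,
\end{equation}
where $a/2\pi=4463$\,MHz, $\gamma_e/2\pi=28025$\,MHz/T and $\gamma_\mu/2\pi=135.5$\,MHz/T.
The Hamiltonian of $\Mub$ is $H[-{\bm B}]$.
Let $U[{\bm B}](t)$ be the evolution generated by $H[{\bm B}]$, and let $\rho$ be the spin density matrix of Mu when it enters the vacuum at $t=0$.
Since $\|W\|\tau\lesssim10^{-5}$, first-order perturbation theory applies:
\begin{equation}
P(t)=e^{-\Gamma t}\,\Tr(\rho N^\dagger N),\qquad
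N=\int_0^t dt'\,U[-{\bm B}]^\dagger\,W\,U[{\bm B}].
\label{eq:P}
\end{equation}
J-PARC measures $P(t)$, whereas MACE measures $\bar P=\int_0^\infty\Gamma P(t)\,dt$.

For a static field $B\hat{\bm z}$ with $B>0$, put $X=(\gamma_e+\gamma_\mu)B/a$, $Y=(\gamma_e-\gamma_\mu)B/a$ and $\theta=\frac12\arctan X$.
In terms of the states $\ket{F,m}$, the Mu eigenstates and energies are
\begin{align}
\ket\pm&=\ket{1,\pm1}, & E_\pm&=a\left(\tfrac14\pm\tfrac12Y\right),\nonumber\\
\ket1&=\cos\theta\,\ket{1,0}-\sin\theta\,\ket{0,0}, & E_1&=a\left(-\tfrac14+\tfrac12\sqrt{1+X^2}\right),\label{eq:states}\\
\ket0&=\sin\theta\,\ket{1,0}+\cos\theta\,\ket{0,0}, & E_0&=a\left(-\tfrac14-\tfrac12\sqrt{1+X^2}\right).\nonumber
\end{align}
For unpolarized electrons and a muon polarization $P_\mu$ along $\hat{\bm z}$, we have $\rho=(1+2P_\mu S^z_\mu)/4$.
The populations then satisfy
\begin{equation}
f_\pm=\tfrac14(1\pm P_\mu),\qquad f_1+f_0=\tfrac12.
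\label{eq:pop}
\end{equation}
Rotating all applied fields by $\pi$ about a transverse axis is equivalent to $P_\mu\to-P_\mu$.
The average over the two orientations therefore equals the result for $\rho=\frac14$, whatever the value of $P_\mu$.
We use the word ``unpolarized'' to include this average.

\section{Which magnetic fields are blind to the sign of the phase?}
\label{sec:blind}

In this section we study the replacement $G\to G^*$, meaning $(G_0,G_3)\to(G_0^*,G_3^*)$.
Every probability is a real linear combination of $|G_0|^2$, $|G_3|^2$, $\re(G_0G_3^*)$ and $J$.
The replacement reverses $J$ and preserves the other three.

Consider first a static field.
Both $H[\pm B\hat{\bm z}]$ are real matrices with real eigenvectors.
Each matrix element of $W$ between these eigenvectors is a combination of $G_0$ and $G_3$ with real coefficients, so its modulus is invariant under $G\to G^*$.
Hence no static measurement contains a term in $J$, provided the initial ensemble and the detection are diagonal in the energy basis.
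This holds for every field strength and all populations, with or without hyperfine selection.
It covers all the measurements proposed in Ref.~\cite{FMU23}.

Now let the field vary arbitrarily, and define its mirror image ${\bm B}^m=(B_x,-B_y,B_z)$.
The rotation $R=e^{-i\pi F_y}$ commutes with $W$ and reverses $Z_x$ and $Z_z$, so that
\begin{equation}
R^\dagger H[-{\bm B}]R=H[{\bm B}^m].
\label{eq:mirrorH}
\end{equation}
Equation~(\ref{eq:P}) gives $N[-{\bm B};W^\dagger]=N[{\bm B};W]^\dagger$.
By Eq.~(\ref{eq:mirrorH}), this implies $N[{\bm B}^m;W^\dagger]=R^\dagger N[{\bm B};W]^\dagger R$.
We have $\Tr NN^\dagger=\Tr N^\dagger N$, and $W\to W^\dagger$ is the same as $G\to G^*$.
Thus, for unpolarized Mu,
\begin{equation}
P(t;{\bm B}^m,G)=P(t;{\bm B},G^*).
\label{eq:mirror}
\end{equation}

This identity involves no approximation to the spin dynamics, and it has two consequences.
First, the difference between the probabilities in a field and in its mirror image is exactly proportional to $J$.
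Second, a field that stays in one plane gives no term in $J$, since that plane can be taken as the $xz$ plane.
A static field plus one linearly polarized oscillating field is of this kind.
We therefore need two linearly polarized fields.

\section{Transition probability under two oscillating fields}
\label{sec:two}

We apply the field
\begin{equation}
{\bm B}(t)=B\hat{\bm z}+\sum_{j=0,1}b_j\cos(\omega_jt+\psi_j)\,(\cos\chi_j,\ \sin\chi_j,\ 0),
\qquad \omega_j=E_+-E_j-\Delta_j,
\label{eq:field}
\end{equation}
and define $\chi=\chi_1-\chi_0$.
The oscillators run independently of the Mu production, so the phases $\psi_j$ seen by an atom are uniformly distributed.
We use the rotating-wave approximation, whose error is bounded in Appendix~\ref{app:B}.

By Eq.~(\ref{eq:mirrorH}),
\begin{equation}
N=R\int_0^tdt'\,U[{\bm B}^m]^\dagger\,(R^\dagger W)\,U[{\bm B}].
\label{eq:Nrot}
\end{equation}
The first factor $R$ drops out of the probability.
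Both evolutions now have the same static Hamiltonian, and they differ only by $\chi_j\to-\chi_j$.
In the interaction picture of that Hamiltonian, only the diagonal part $w$ of $R^\dagger W$ is free of rapid oscillation.
The rotation $R$ exchanges $\ket+$ and $\ket-$, reverses the sign of $\ket{1,0}$, and fixes $\ket{0,0}$.
Therefore $w=w_1\ket1\bra1+w_0\ket0\bra0$, where
\begin{align}
w_1&=-{\cal M}_T\cos^2\theta+{\cal M}_S\sin^2\theta=\kappa(G_3+\Gt),\nonumber\\
w_0&=-{\cal M}_T\sin^2\theta+{\cal M}_S\cos^2\theta=\kappa(G_3-\Gt),
\qquad \Gt\equiv\frac{G_0-\frac12G_3}{\sqrt{1+X^2}}.
\label{eq:w}
\end{align}
Up to the sign of $w_1$, these are the static $m=0$ amplitudes of Ref.~\cite{FMU23}.
It is convenient to introduce the Stokes parameters of the pair $(G_3,\Gt)$:
\begin{equation}
\Sigma_0=|G_3|^2+|\Gt|^2,\qquad
\Sigma_1=|G_3|^2-|\Gt|^2,\qquad
\Sigma_2+i\Sigma_3=2\Gt G_3^*.
\label{eq:stokes}
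\end{equation}
They satisfy
\begin{equation}
|w_{1,0}|^2=\kappa^2(\Sigma_0\pm\Sigma_2),\qquad
w_1w_0^*=\kappa^2(\Sigma_1+i\Sigma_3),\qquad
\Sigma_3=\frac{2J}{\sqrt{1+X^2}}.
\end{equation}

A field at azimuth $\chi_j$ couples through $\frac12(e^{-i\chi_j}Z_++e^{i\chi_j}Z_-)$, where $Z_\pm=Z_x\pm iZ_y$.
The slowly varying part of the Mu Hamiltonian is thus $Dh D^\dagger$, with
\begin{align}
h&=\sum_{j=0,1}\frac{\Omega_j}2e^{i\Delta_jt}\ket+\bra j+{\rm H.c.},\qquad
\Omega_j=\frac{b_j}2\bra+Z_+\ket j,\label{eq:h}\\
D&={\rm diag}\left(1,\ e^{i(\psi_1+\chi_1)},\ e^{i(\psi_0+\chi_0)},\ e^{2i(\psi_1+\chi_1)}\right)
\quad\text{on}\quad(\ket+,\ket1,\ket0,\ket-).
\end{align}
Here $\bra+Z_+\ket1=\gamma_es-\gamma_\mu c$ and $\bra+Z_+\ket0=\gamma_ec+\gamma_\mu s$, with $c,s=(\cos\theta\pm\sin\theta)/\sqrt2$.
For $\Mub$, the matrix $h$ is the same and $D$ is replaced by $\bar D=D|_{\chi_j\to-\chi_j}$.
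All dependence on the angles can now be moved into the transition matrix:
\begin{equation}
\bar D^\dagger wD=e^{i(\chi_1+\chi_0)}v,\qquad
v=w_1e^{i\chi}\ket1\bra1+w_0e^{-i\chi}\ket0\bra0.
\label{eq:v}
\end{equation}
Turning one field relative to the other is thus equivalent to changing the relative phase of the two amplitudes.

Let $u(t)$ be the evolution generated by $h$, and define the Hermitian matrices $N_j=\int_0^tdt'\,u^\dagger\ket j\bra ju$.
Up to a unitary factor on the left,
\begin{equation}
N=(w_1e^{i\chi}N_1+w_0e^{-i\chi}N_0)D^\dagger.
\end{equation}
Averaging $D^\dagger\rho D$ over the $\psi_j$ leaves only the populations $f_n$.
With $k_{ij}=\sum_nf_n\bra nN_iN_j\ket n$, which depends neither on $\chi$ nor on the couplings, we obtain
\begin{equation}
P(t)=e^{-\Gamma t}\left[k_{11}|w_1|^2+k_{00}|w_0|^2+2\,\re\!\left(k_{01}w_1w_0^*e^{2i\chi}\right)\right].
\end{equation}

The coefficient $k_{01}$ is real in each of the following two cases.
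\begin{enumerate}
\item \emph{Unpolarized Mu, with arbitrary $\Omega_j$ and $\Delta_j$.} Here
\begin{equation}
k_{01}=\frac14\Tr N_0N_1=\frac14\int_0^t\!\!\int_0^t dt'dt''\,|\bra0u(t')u^\dagger(t'')\ket1|^2.
\end{equation}
This is positive whenever the drive connects $\ket1$ to $\ket0$.
\item \emph{Arbitrary populations, with $\Delta_j=0$.}
Now $h$ is real and anticommutes with $\Theta=1-2\ket+\bra+$.
It follows that $u^*=\Theta u\Theta$ and $N_j^*=\Theta N_j\Theta$, so each $\bra nN_0N_1\ket n$ is real.
\end{enumerate}
In both cases,
\begin{equation}
P(t)=\kappa^2e^{-\Gamma t}\left[k_{11}(\Sigma_0+\Sigma_2)+k_{00}(\Sigma_0-\Sigma_2)
+2k_{01}\left(\Sigma_1\cos2\chi-\Sigma_3\sin2\chi\right)\right].
\label{eq:fringe}
\end{equation}
For unpolarized Mu, the phase of this sinusoid is $\arg(\Sigma_1+i\Sigma_3)$.
It is unchanged by any $\chi$-independent average over flight times, drive amplitudes and detunings, including Doppler shifts.

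At the weaker fields available at J-PARC, $\omega_1$ is also close to $E_1-E_-$.
The corresponding term $\ket1\bra-+{\rm H.c.}$ must then be kept in $h$.
The last entry of $D$ removes its dependence on $\chi_1$ and $\psi_1$, and $w$ vanishes on $\ket-$.
Equation~(\ref{eq:fringe}) for unpolarized Mu therefore still holds, with $k_{ij}$ computed from four levels.
The closed forms below refer to the three-level case (\ref{eq:h}), which applies at $0.1$\,T.

Take $\Omega_1=\Omega_0=\Omega/\sqrt2$ and $\Delta_1=\Delta_0=\Delta$.
We call the drive strong when the splittings of the dressed levels are much larger than $\Gamma$.
In this limit, Appendix~\ref{app:A} gives for any $P_\mu$
\begin{equation}
\boxed{\ \bar P(\chi)=\lambda\,p\,\bigl|G_3\cos\chi+i\Gt\sin\chi\bigr|^2,\qquad
\lambda=1-\frac{2-P_\mu}8\,\frac{\Omega^2}{\Omega^2+\Delta^2}\ }
\label{eq:main}
\end{equation}
The polarization and the drive parameters enter only through the overall factor $\lambda$.

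For unpolarized Mu on resonance, the same appendix gives the result at any value of $y=\Omega^2\tau^2$:
\begin{equation}
\bar P(\chi)=p\left[\eta_0\Sigma_0+\eta\left(\Sigma_1\cos2\chi-\Sigma_3\sin2\chi\right)\right],
\label{eq:finite}
\end{equation}
\begin{equation}
\eta_0=\frac{3y^2+32y+32}{8(1+y)(4+y)},\qquad \eta=\frac{3y^2}{8(1+y)(4+y)}.
\label{eq:eta}
\end{equation}

At $B=0.1$\,T the two frequencies are $\omega_1/2\pi=0.987$\,GHz and $\omega_0/2\pi=6.265$\,GHz.
The amplitudes $b_1=0.105$\,mT and $b_0=0.057$\,mT give $\Omega/2\pi=1$\,MHz, or $\Omega\tau\simeq14$.
Then $\eta$ is already $97\%$ of its limiting value $3/8$.
For comparison, Mu inside SiO$_2$ has been driven with an amplitude of $0.96$\,mT in a static field of $83$\,mT \cite{Doll}.

\section{Reconstruction of the amplitude}
\label{sec:rec}

We now recover the couplings from probabilities measured at one static field.
We use unpolarized Mu and resonant driving.
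Let $\bar P_{\rm off}$ be the probability without oscillating fields.
Let $\bar P_{(j)}$ be the probability with only field $j$ switched on, at Rabi frequency $\Omega_j=\Omega$.
Equations~(\ref{eq:finite}) and (\ref{eq:single}) give
\begin{align}
p\,\Sigma_0&=\bar P_{\rm off}, &
p\,\Sigma_1&=\frac{\bar P(0)-\bar P(\pi/2)}{2\eta},\nonumber\\
p\,\Sigma_2&=\frac{2(1+y)}{y}\left(\bar P_{(0)}-\bar P_{(1)}\right), &
p\,\Sigma_3&=\frac{\bar P(-\pi/4)-\bar P(\pi/4)}{2\eta}.
\end{align}
Inverting Eq.~(\ref{eq:stokes}), we find
\begin{equation}
|G_3|^2=\frac{\Sigma_0+\Sigma_1}2,\qquad
\frac{G_0}{G_3}=\frac12+\sqrt{1+X^2}\;\frac{\Sigma_2+i\Sigma_3}{\Sigma_0+\Sigma_1}.
\label{eq:invert}
\end{equation}
If $\Sigma_0+\Sigma_1=0$, then $G_3=0$ and $|G_0|^2=(1+X^2)\Sigma_0$.

Thus every pair $(G_0,G_3)$ is determined up to its common phase, with no discrete ambiguity.
The ratio $G_0/G_3$ requires neither an absolute normalization nor a second experiment.
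The relation $\Sigma_0^2=\Sigma_1^2+\Sigma_2^2+\Sigma_3^2$ provides a check on the data.

The direct test of CP invariance is the asymmetry
\begin{equation}
A_{\rm CP}\equiv\frac{\bar P(-\pi/4)-\bar P(\pi/4)}{\bar P(-\pi/4)+\bar P(\pi/4)}
=\frac{\Sigma_3}{\Sigma_0}
=\frac{2\sqrt{1+X^2}\,J}{(1+X^2)|G_3|^2+|G_0-\frac12G_3|^2}.
\label{eq:ACP}
\end{equation}
The equalities hold for a strong drive and any $P_\mu$.
With $n$ background-free events and equal exposures at the two angles, the statistical error is $\sqrt{(1-A_{\rm CP}^2)/n}$.
The resolution on a small $J$ thus scales as $n^{-1/2}$ instead of $n^{-1/4}$.
The two configurations are also mirror images of each other.
By Eq.~(\ref{eq:mirror}), corrections to the rotating-wave approximation cannot produce a false asymmetry for unpolarized Mu.

As an extreme example, take $G_0/G_3=\frac12\pm i\sqrt{1+X^2}$, with $X$ evaluated at the operating field.
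The two signs give identical results in all the static measurements of Section~\ref{sec:blind}, but they give $A_{\rm CP}=\pm1$.

The method also separates CP-conserving operators, as Table~\ref{tab} shows.
The first two rows have the same ratio $R_1$ of the probabilities at intermediate and zero field \cite{FMU23}.
Under a strong drive, the signal vanishes for parallel fields in the first row and for perpendicular fields in the second.

\begin{table}[ht]
\centering
\begin{tabular}{llccc}
\hline
Origin & Couplings & $R_1$ & $\Sigma_1/\Sigma_0$ & $\Sigma_2/\Sigma_0$\\
\hline
Doubly charged scalar & $G_3=0$ & $1/2$ & $-1$ & $0$\\
$S\times S$ operator & $G_0=G_3/2$ & $1/2$ & $+1$ & $0$\\
$P\times P$ operator & $G_0=-G_3/2$ & $1$ & $0.17$ & $-0.99$\\
Doubly charged vector & $G_0=0$ & $5/6$ & $0.70$ & $-0.72$\\
\hline
\end{tabular}
\caption{Stokes parameters at $B=0.1$\,T. All four cases have $\Sigma_3=0$.}
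\label{tab}
\end{table}

\section{How large can the CP-odd signal be?}
\label{sec:opt}

This section shows that more elaborate fields can gain little.
We consider unpolarized Mu and define $P_{\rm odd}=\frac12[P(G)-P(G^*)]$.
At $\chi=\pm\pi/4$, Eq.~(\ref{eq:main}) gives
\begin{equation}
|\bar P_{\rm odd}|=\lambda\,\frac{p\,|J|}{\sqrt{1+X^2}}.
\label{eq:ours}
\end{equation}

First allow any drive weak enough, compared with the static splittings, that $R^\dagger W$ may be replaced by $w$.
Any number of frequencies, polarizations and pulses may be used.
Up to a unitary factor, $N=w_1N_1+w_0N_0$, where now $N_j=\int_0^tdt'\,\bar u^\dagger\ket j\bra ju$ with two unitary evolutions $u$ and $\bar u$.
With $K=\Tr N_0^\dagger N_1$, we have $P_{\rm odd}=-\frac12e^{-\Gamma t}\kappa^2\Sigma_3\,\im K$.
For a suitable phase $\xi$, the Hilbert--Schmidt norm satisfies
\begin{equation}
4|K|\le\|N_1\|_2^2+\|N_0\|_2^2+2|K|=\|N_1+e^{i\xi}N_0\|_2^2\le2t^2.
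\end{equation}
The first step is the Cauchy--Schwarz inequality.
The last holds because the integrand of $N_1+e^{i\xi}N_0$ has norm $\sqrt2$.
Hence $|K|\le t^2/2$, and integration over $t$ gives
\begin{equation}
|\bar P_{\rm odd}|\le\frac{p\,|J|}{\sqrt{1+X^2}}.
\label{eq:bound1}
\end{equation}
Equation~(\ref{eq:ours}) reaches $3/4$ of this bound on resonance.
It approaches the bound for $|\Delta|\gg\Omega$, as long as $\Omega^2/|\Delta|\gg\Gamma$.
The bound is therefore sharp within the rotating-wave approximation.

Next allow a completely arbitrary ${\bm B}(t)$, with no rotating-wave approximation.
Write $N={\cal M}_TN_T+{\cal M}_SN_S$, where $N_{T,S}$ are obtained from Eq.~(\ref{eq:P}) by $W\to\Pi_{T,S}$.
Let $N_S=\sum_{i=1}^4\sigma_i\ket{l_i}\bra{r_i}$ be a singular value decomposition.
Since $\Pi_S$ has unit trace norm, $\sigma\equiv\sum_i\sigma_i\le t$.
Since $\Pi_T+e^{i\xi}\Pi_S$ is unitary, the operator norm of $N_T+e^{i\xi}N_S$ is at most $t$ for every $\xi$.
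Taking its matrix element between $\bra{l_i}$ and $\ket{r_i}$ and maximizing over $\xi$ gives $|\bra{l_i}N_T\ket{r_i}|\le t-\sigma_i$.
Therefore
\begin{equation}
|\Tr N_T^\dagger N_S|\le\sum_i\sigma_i(t-\sigma_i)\le\sigma t-\frac{\sigma^2}4\le\frac34t^2.
\end{equation}
Because $\im({\cal M}_T^*{\cal M}_S)=2\kappa^2J$, we have $|P_{\rm odd}|\le e^{-\Gamma t}\kappa^2|J|\,|\Tr N_T^\dagger N_S|$.
Thus
\begin{equation}
|\bar P_{\rm odd}|\le\frac32\,p\,|J|
\end{equation}
for every magnetic field.
At $0.1$\,T, Eq.~(\ref{eq:ours}) is a fraction $0.56\,\lambda$ of this absolute bound.

\section{Neutral mediators and the electron dipole moments}
\label{sec:med}

In this section we relate the new observables to $\Delta a_e$ and to the electron electric dipole moment $d_e$.
Consider one real neutral boson of mass $M\gg m_\mu$.
A scalar couples to $\bar\mu(y_LP_L+y_RP_R)e+{\rm H.c.}$, and a vector to $\bar\mu\gamma^\alpha(y_LP_L+y_RP_R)e+{\rm H.c.}$
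The tree-level coefficients of Ref.~\cite{FMU23} become
\begin{align}
\text{scalar:}\quad G_0&=\frac{y_L^2+y_R^2}{16\sqrt2M^2}, & G_3&=\frac{y_Ly_R}{4\sqrt2M^2},\nonumber\\
\text{vector:}\quad G_0&=\frac{y_L^2+y_R^2}{4\sqrt2M^2}, & G_3&=\frac{y_Ly_R}{2\sqrt2M^2}.
\label{eq:match}
\end{align}
We keep the one-loop dipole term in which the chirality flips on the internal muon.
It dominates unless the ratio of the two couplings is as small as about $m_e/m_\mu$.
Its real and imaginary parts are \cite{HKZ,FMU21}
\begin{equation}
\Delta a_e=\frac{m_em_\mu\,{\cal F}}{16\pi^2M^2}\,\re(y_Ry_L^*),\qquad
|d_e|=\frac{e\,m_\mu\,{\cal F}}{32\pi^2M^2}\,|\im(y_Ry_L^*)|,
\end{equation}
where ${\cal F}=2\ln(M^2/m_\mu^2)-3$ for a scalar and ${\cal F}=4$ for a vector.

Write $y_R/y_L=e^{\zeta+i\phi}$.
Define $L=2{\cal F}$ for a scalar and $L={\cal F}$ for a vector, so that $L\ge4$ for a heavy mediator.
For either spin,
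\begin{equation}
\Delta a_e=\frac{\sqrt2m_em_\mu}{8\pi^2}L|G_3|\cos\phi,\qquad
\frac{2m_e|d_e|}e=\frac{\sqrt2m_em_\mu}{8\pi^2}L|G_3\sin\phi|.
\end{equation}
Parallel fields measure $|G_3|$ alone, so Eq.~(\ref{eq:main}) gives the sum rule
\begin{equation}
(\Delta a_e)^2+\left(\frac{2m_ed_e}e\right)^2=\left(\frac{\sqrt2m_em_\mu L}{8\pi^2}\right)^2\frac{\bar P(0)}{\lambda p}.
\end{equation}
We assume that other contributions do not cancel $d_e$.
The limit $|d_e|<4.1\times10^{-30}\,e\,$cm \cite{Roussy} then gives $2m_e|d_e|/e<2.2\times10^{-19}$.
Neglecting this term and taking $\lambda=3/4$, we obtain
\begin{equation}
|\Delta a_e|\simeq1.15\times10^{-14}\,L\,\sqrt{\frac{\bar P(0)}{10^{-11}}}.
\end{equation}
The coefficient is fixed for a vector and depends only logarithmically on the mass for a scalar.

The sign is determined as well.
By Eq.~(\ref{eq:match}), $G_0/G_3$ is a positive multiple of
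$\cosh(\zeta+i\phi)=\cosh\zeta\cos\phi+i\sinh\zeta\sin\phi$.
Hence
\begin{equation}
{\rm sign}\,\Delta a_e={\rm sign}\,\re(G_0G_3^*)={\rm sign}\left(\Sigma_0+\Sigma_1+2\sqrt{1+X^2}\,\Sigma_2\right).
\end{equation}
This extends the single-mediator sign correlation of Ref.~\cite{FMU23} to complex couplings.

That reference also observed that $d_e$ forces the phase to be small for a single mediator.
We can turn the observation into a bound on the asymmetry.
Since $|\cosh(\zeta+i\phi)|\ge|\sinh\zeta|$, we have $|J|\le|G_0||G_3\sin\phi|$.
The definition of $\Gt$ and the Cauchy--Schwarz inequality give $|G_0|^2\le(X^2+\frac54)\Sigma_0$.
The limit on $d_e$, with $L\ge4$, gives $|G_3\sin\phi|<4.8\times10^{-9}G_F$.
Together these imply
\begin{equation}
|A_{\rm CP}|\le\frac{\sqrt5\,|G_3\sin\phi|}{\sqrt{\Sigma_0}}<4\times10^{-4}\sqrt{\frac{10^{-14}}{\bar P_{\rm off}}}.
\end{equation}
A single doubly charged mediator has $G_0G_3=0$, and hence $A_{\rm CP}=0$.
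A larger asymmetry would therefore exclude all of these single-mediator explanations.

With two mediators, the one-loop $d_e$ places no restriction on $A_{\rm CP}$.
Take one scalar with $y_R=y_L=y_1$ and another with $y_R=-y_L=y_2$.
Each has $\sin\phi=0$, while
\begin{equation}
G_0=\frac1{8\sqrt2}\left(\frac{y_1^2}{M_1^2}+\frac{y_2^2}{M_2^2}\right),\qquad
G_3=\frac1{4\sqrt2}\left(\frac{y_1^2}{M_1^2}-\frac{y_2^2}{M_2^2}\right)
\end{equation}
can have any complex ratio.
Higher loops may constrain a complete model, and we have not evaluated them.

\section{Conclusion}
\label{sec:con}

Static magnetic fields leave the sign of the CP-odd invariant $\im(G_0G_3^*)$ undetermined.
We have shown that two linearly polarized oscillating fields make the two $m=0$ amplitudes interfere, with a phase set by the angle between the fields.
The resulting probability, Eq.~(\ref{eq:main}), is linear in this invariant.
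Together with runs in which one or both fields are off, it determines the whole ground-state amplitude at one static field through Eq.~(\ref{eq:invert}).
For unpolarized Mu, no weak drive can exceed the CP-odd signal of the resonant scheme by more than a factor $4/3$.
For a single neutral mediator, the same data give the size and sign of $\Delta a_e$, up to the loop factor $L$.

The drive is continuous and requires neither timing of the Mu formation nor analysis of the final spin.
Its use presupposes that the transition has been observed.
We have not designed a resonator or studied its effect on the detection of slow positrons and muons.
Those questions must be settled for each apparatus.

\appendix

\section{Dressed states and time-integrated probabilities}
\label{app:A}

In this appendix we derive Eqs.~(\ref{eq:main}) and (\ref{eq:finite}).
Let $\Omega_1=\Omega\sin\vartheta$, $\Omega_0=\Omega\cos\vartheta$ and $\Delta_1=\Delta_0=\Delta$.
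The bright and dark states are
\begin{equation}
\ket b=\sin\vartheta\,\ket1+\cos\vartheta\,\ket0,\qquad
\ket d=\cos\vartheta\,\ket1-\sin\vartheta\,\ket0.
\end{equation}
A time-dependent rephasing of $\ket+$ leaves $v$ unchanged and makes $h$ constant:
\begin{equation}
h=\Delta\ket+\bra++\frac\Omega2\left(\ket+\bra b+\ket b\bra+\right).
\end{equation}
The nonzero elements of $v$ are, with $v_1=w_1e^{i\chi}$ and $v_0=w_0e^{-i\chi}$,
\begin{align}
v_{bb}&=v_1\sin^2\vartheta+v_0\cos^2\vartheta,\qquad
v_{dd}=v_1\cos^2\vartheta+v_0\sin^2\vartheta,\nonumber\\
v_{bd}&=v_{db}=(v_1-v_0)\sin\vartheta\cos\vartheta.
\end{align}
For $\vartheta=\pi/4$ they reduce to
\begin{equation}
v_{bb}=v_{dd}=\kappa(G_3\cos\chi+i\Gt\sin\chi),\qquad
v_{bd}=\kappa(\Gt\cos\chi+iG_3\sin\chi).
\label{eq:vequal}
\end{equation}
Between eigenstates of $h$ with eigenvalues $\epsilon_m$ and $\epsilon_n$, the transition amplitude is
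\begin{equation}
v_{mn}\int_0^tdt'\,e^{i(\epsilon_m-\epsilon_n)t'}.
\label{eq:amp}
\end{equation}

For unpolarized Mu we square Eq.~(\ref{eq:amp}), sum with weight $1/4$, and integrate with weight $\Gamma e^{-\Gamma t}$:
\begin{equation}
\bar P=\frac{\tau^2}2\sum_{m,n}\frac{|v_{mn}|^2}{1+\tau^2(\epsilon_m-\epsilon_n)^2}.
\end{equation}
At $\Delta=0$ the contributing eigenstates are $\ket d$ and $(\ket b\pm\ket+)/\sqrt2$, with eigenvalues $0$ and $\pm\Omega/2$.
Hence
\begin{equation}
\bar P=\frac{\tau^2}2\left[|v_{dd}|^2+\frac{1+\ell_1}2|v_{bb}|^2+2\ell_2|v_{bd}|^2\right],\qquad
\ell_1=\frac1{1+y},\quad \ell_2=\frac4{4+y}.
\label{eq:general}
\end{equation}
For $\vartheta=\pi/4$, Eq.~(\ref{eq:vequal}) gives
\begin{equation}
|v_{bb}|^2=\frac{\kappa^2}2\left(\Sigma_0+\Sigma_1\cos2\chi-\Sigma_3\sin2\chi\right),\qquad
|v_{bd}|^2=\kappa^2\Sigma_0-|v_{bb}|^2.
\end{equation}
This yields Eq.~(\ref{eq:finite}) with $\eta_0=(3+\ell_1+4\ell_2)/8$ and $\eta=(3+\ell_1-4\ell_2)/8$, which are the expressions in Eq.~(\ref{eq:eta}).
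Setting instead $\vartheta=0$ or $\pi/2$ in Eq.~(\ref{eq:general}) gives the probabilities with a single oscillating field:
\begin{equation}
\bar P_{(0),(1)}=\frac p4\left[(3+\ell_1)\Sigma_0\pm(1-\ell_1)\Sigma_2\right].
\label{eq:single}
\end{equation}

Finally, take $\vartheta=\pi/4$ with general $\Delta$ and $P_\mu$.
The eigenstates are
\begin{equation}
\ket d,\qquad \cos\beta\,\ket b-\sin\beta\,\ket+,\qquad \sin\beta\,\ket b+\cos\beta\,\ket+,
\qquad \tan2\beta=\Omega/\Delta.
\end{equation}
Their diagonal elements of $v$ are $v_{bb}$ times $1$, $\cos^2\beta$ and $\sin^2\beta$.
By Eq.~(\ref{eq:pop}), their populations are $\frac14$, $\frac14(1+P_\mu\sin^2\beta)$ and $\frac14(1+P_\mu\cos^2\beta)$.
The diagonal amplitudes in Eq.~(\ref{eq:amp}) grow as $t$, while the others are bounded by $2|v_{mn}|/|\epsilon_m-\epsilon_n|$.
For a strong drive only the former survive, and
\begin{align}
\bar P&=\frac{\tau^2}2|v_{bb}|^2\left[1+\cos^4\beta\,(1+P_\mu\sin^2\beta)+\sin^4\beta\,(1+P_\mu\cos^2\beta)\right]\nonumber\\
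&=\tau^2|v_{bb}|^2\left[1-\frac{2-P_\mu}8\sin^22\beta\right].
\end{align}
This is Eq.~(\ref{eq:main}).

\section{Accuracy of the rotating-wave approximation}
\label{app:B}

In this appendix we bound the terms dropped in Section~\ref{sec:two}.
The method is the standard integration by parts (see Ref.~\cite{BFGY}).
We take $X\lesssim1$, so that all matrix elements of the drive are $O(\Omega)$.

In the interaction picture, each atom has a Hamiltonian $h_s+V$, where $h_s$ is the part we kept.
The transition matrix is $w+w'$.
Both $V$ and $w'$ are finite sums of oscillating terms, of size $O(\Omega)$ and $O(\|W\|)$ respectively.
Let $\nu$ be the smallest of their frequencies.
Then $I(t)=\int_0^tV\,dt'$ is $O(\Omega/\nu)$ for all $t$.

Let $U$ and $U_s$ be the evolutions with and without $V$.
Integrating $\frac{d}{dt}(U^\dagger U_s)=iU^\dagger VU_s$ by parts gives
\begin{equation}
U^\dagger U_s-1=iU^\dagger IU_s+\int_0^tdt'\,U^\dagger\left[(h_s+V)I-Ih_s\right]U_s.
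\end{equation}
Therefore $\|U-U_s\|=O(\Omega(1+\Omega t)/\nu)$.
The same integration by parts shows that $w'$ contributes $O(\|W\|(1+\Omega t)/\nu)$ to Eq.~(\ref{eq:Nrot}).
Adding the two errors, we obtain
\begin{equation}
\|N-N_{\rm RWA}\|=O(\varepsilon)\,\|W\|\,t,\qquad \varepsilon=\frac{(1+\Omega t)^2}{\nu t}.
\end{equation}

At $0.1$\,T the four $|\Delta m|=1$ transitions lie at $0.987$, $1.802$, $3.476$ and $6.265$\,GHz, and $w'$ oscillates at $2.789$ and $5.277$\,GHz.
Thus $\nu/2\pi=0.81$\,GHz.
For $\Omega/2\pi=1$\,MHz and $t=\tau$, this gives $\varepsilon\simeq0.02$.
At $0.01$\,T, with the term $\ket1\bra-$ kept in $h$, one has $\nu/2\pi=0.27$\,GHz and $\varepsilon\simeq0.06$.

\end{document}
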